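# A short proof that maximizing total arc-connectivity is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörsch proved that it is NP-complete to decide whether a graph has an orientation whose total arc-connectivity is at least a given number. We give a short, direct reduction from Max-Cut whose analysis uses only Menger's theorem. The reduction also gives hardness for simple bipartite planar graphs of treewidth at most 3. By a separate argument we show that the maximization problem is APX-hard, which answers a question of Hörsch.

## 1. Introduction

As in [5], graphs may have parallel edges unless they are called simple. In a digraph $D$, let $\lambda(u,v)$ be the maximum number of arc-disjoint directed paths from $u$ to $v$. Put

$$\mu(u,v)=\lambda(u,v)+\lambda(v,u),\qquad \operatorname{tac}(D)=\sum_{\{u,v\}}\mu(u,v),$$

where the sum is over unordered pairs of distinct vertices. For a graph $G$, let $\operatorname{opt}(G)$ be the maximum of $\operatorname{tac}(D)$ over all orientations $D$ of $G$.

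**Previous work.** For trees, $\operatorname{opt}(G)$ can be computed in polynomial time, by results of Hakimi, Schmeichel and Young [3] and of Henning and Oellermann [4]. In 1997 Pekec asked about general graphs (see [5]). Hörsch [5] gave a $\frac23$-approximation algorithm and answered the question as follows.

**Theorem 1 (Hörsch).** *Given a graph $G$ and a positive integer $k$, it is NP-complete to decide whether $\operatorname{opt}(G)\ge k$.*

To my knowledge, the proof in [5] is the only one in the literature. It has three stages.

1. It starts from the reduction of Hörsch and Szigeti [6] from cubic vertex cover to degree-bounded well-balanced orientation, and uses seven structural properties of the resulting instances.
2. It reduces these instances to a second restricted version of that problem, using a grid gadget and Hakimi's orientation theorem.
3. It weights the vertices by attaching long paths of parallel edges, called tubes, and estimates the lower-order terms.

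**What is new.** Section 2 is a complete proof of Theorem 1 by a single reduction. From a graph $H$ with $m$ edges we build a graph $G$ with $4m+2$ vertices and an explicit integer $K$ such that

$$\operatorname{opt}(G)=K+\operatorname{maxcut}(H).$$

The proof needs no intermediate problem, no orientation theorem and no error estimate. Section 3 deduces a stronger form of Theorem 1.

**Corollary 2.** *The problem remains NP-complete for simple, bipartite, planar, 2-edge-connected graphs of treewidth at most 3.*

Section 4 answers a question from the conclusion of [5]. It is not needed for Theorem 1 or Corollary 2.

**Theorem 3.** *Finding an orientation of maximum total arc-connectivity is APX-hard under PTAS reductions. In particular, there is no polynomial-time approximation scheme unless P = NP.*

**Borrowed ideas.** Tubes come from [5]. So does the observation, used there for degree 3, that two vertices of the same odd degree lose a unit of connectivity if they are unbalanced in the same direction. The construction in [6] also uses two vertices joined by many short paths, and checks connectivity through a single root. The main new idea here is to give each vertex of $H$ its own odd number and to let the objective function force vertices of that degree to agree.

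**Notation.** For a vertex set $X$, let $d^+(X)$ and $d^-(X)$ be the numbers of arcs leaving and entering $X$, and let $d(X)$ be their sum. By Menger's theorem, $\lambda(u,v)$ is the minimum of $d^+(X)$ over all $X$ with $u\in X$ and $v\notin X$. Hence $\mu(u,v)\le d(X)$ for every such $X$. Also, for distinct $u,v,w$,

$$\lambda(u,v)\ge\min\{\lambda(u,w),\lambda(w,v)\}.\tag{1}$$

A *tube* of length $\ell$ and width $w$ at a vertex $s$ is a set of new vertices $\{p_1,\dots,p_\ell\}$, with a bundle of $w$ parallel edges between each two consecutive vertices of $s,p_1,\dots,p_\ell$. A tube vertex $p$ is separated from any other vertex $v$ by one bundle, so $\mu(p,v)\le w$ in every orientation.

For $a+b=w$, the orientation of *type $(a,b)$* directs $a$ edges of each bundle towards $s$ and $b$ edges away from $s$. It gives $\lambda(p,s)=a$, $\lambda(s,p)=b$ and $\mu(p,p')=w$ for all distinct vertices $p,p'$ of the tube.

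## 2. Proof of Theorem 1

The problem is in NP, since $\operatorname{tac}(D)$ can be computed by maximum flows.

We reduce from Max-Cut, which is NP-complete [2]: given a simple graph $H$ and a positive integer $c$, decide whether $\operatorname{maxcut}(H)\ge c$. Here $\operatorname{maxcut}(H)$ is the largest number of edges between a vertex set and its complement. We may assume that $V(H)=\{1,\dots,n\}$ and that every vertex $i$ has degree $h_i\ge1$.

### The construction

The graph $G$ consists of the following parts.

- Two *hubs* $s$ and $t$, joined by $2n+2$ parallel edges.
- For each edge $ij$ of $H$, two *ports* $v_{ij}$ and $v_{ji}$, joined by one edge. The port $v_{ij}$ is joined to each hub by $i$ parallel edges, and $v_{ji}$ is joined to each hub by $j$ parallel edges.
- For each vertex $i$ of $H$, a tube $T_i$ at $s$, of length $h_i$ and width $2i+1$.

The *class* $C_i$ consists of the $h_i$ vertices of $T_i$ and the $h_i$ ports $v_{ij}$ with first index $i$. Divide $C_i$ into *pieces*: the tube is one piece, and each port is a piece by itself. Every piece $X$ of $C_i$ has $d(X)=2i+1$.

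The *level* of a pair $\{u,v\}\ne\{s,t\}$ is the least $i$ such that $C_i$ contains $u$ or $v$. Let $N_i$ be the number of pairs of level $i$, and put

$$K_0=2n+2+\sum_{ij\in E(H)}(i+j-1),\qquad K_1=\sum_{i=1}^n\left((2i+1)N_i-\binom{h_i}{2}\right).$$

The graph $G$ and these numbers can be computed in polynomial time. We shall prove that

$$\operatorname{opt}(G)=K_0+K_1+\operatorname{maxcut}(H).\tag{2}$$

Theorem 1 then follows by taking $k=K_0+K_1+c$.

### The upper bound

Fix any orientation $D$ of $G$. Call a piece $X$ *positive* if $d^+(X)>d^-(X)$ and *negative* if $d^+(X)<d^-(X)$. Since $d(X)$ is odd, every piece has a sign. Call a port in $C_i$ *bad* if it has the same sign as $T_i$, and let $b_i$ be the number of bad ports in $C_i$. We show that these ports cost $b_i^2$ and gain at most $b_i$.

**Pairs other than $\{s,t\}$.** Call $\{u,v\}$ a *conflict* if $u$ and $v$ lie in two different pieces that have the same class and the same sign. Every pair of level $i$ satisfies

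$$\mu(u,v)\le\begin{cases}2i&\text{if it is a conflict,}\\ 2i+1&\text{otherwise.}\end{cases}\tag{3}$$

The bound $2i+1$ holds because each vertex of $C_i$ either has degree $2i+1$ or lies in a tube of that width. In a conflict, either both pieces have $d^-\le i$ or both have $d^+\le i$. In either case $\lambda(u,v)\le i$ and $\lambda(v,u)\le i$.

A conflict in $C_i$ consists of a bad port and a tube vertex, of two bad ports, or of two ports that are not bad. So the number of conflicts in $C_i$ is

$$b_ih_i+\binom{b_i}{2}+\binom{h_i-b_i}{2}=\binom{h_i}{2}+b_i^2.$$

Summing (3) therefore gives

$$\operatorname{tac}(D)-\mu(s,t)\le K_1-\sum_i b_i^2.\tag{4}$$

**The pair $\{s,t\}$.** Take a maximum family of arc-disjoint paths from $s$ to $t$, and another from $t$ to $s$. Each path is either a single arc between the hubs or has all its inner vertices in one set $Q=\{v_{ij},v_{ji}\}$.

The paths through $Q$ use distinct arcs entering $Q$ and distinct arcs leaving $Q$, because the two families enter from different hubs and leave to different hubs. So at most $\min\{d^+(Q),d^-(Q)\}$ paths pass through $Q$. This is at most $i+j$, since $d(Q)=2(i+j)$. If the two ports have the same sign, it is at most $i+j-1$, since $d^+(Q)-d^-(Q)$ is the sum of $d^+-d^-$ over the two ports and is then nonzero.

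Thus $\mu(s,t)-K_0$ is at most the number of edges $ij$ whose ports have opposite signs. For each such edge, either one of its ports is bad or $T_i$ and $T_j$ have opposite signs. The signs of the tubes define a cut of $H$, so

$$\mu(s,t)\le K_0+\operatorname{maxcut}(H)+\sum_i b_i.\tag{5}$$

Adding (4) and (5), and using $b_i\le b_i^2$, proves "$\le$" in (2).

### The lower bound

Let $S\subseteq V(H)$ define a maximum cut. We orient $G$ so that the ports of $C_i$ are positive for $i\in S$ and negative for $i\notin S$.

1. Between the hubs, direct $n+1$ edges each way.
2. Give $T_i$ type $(i,i+1)$ if $i\in S$, and type $(i+1,i)$ otherwise.
3. Direct the edges between hubs and ports away from $s$ and towards $t$.
4. If $ij$ is in the cut, with $i\in S$, direct the edge between its ports from $v_{ij}$ to $v_{ji}$.
5. If $ij$ is not in the cut, direct that edge arbitrarily. Exactly one of its two ports now has the wrong sign. Correct it by reversing one of its arcs to $t$ if it is positive, or one of its arcs from $s$ if it is negative.

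In the resulting orientation $D$, no port is bad, and every piece $X$ of $C_i$ has $\{d^+(X),d^-(X)\}=\{i,i+1\}$.

For each edge $ij$, step 3 creates $i+j$ arc-disjoint paths of length two from $s$ to $t$. Step 5 destroys just one of them, and only if $ij$ is not in the cut. Hence

$$\mu(s,t)\ge K_0+\operatorname{maxcut}(H).$$

It remains to show that equality holds in (3) for every pair. Then (4) is an equality with all $b_i=0$, and "$\ge$" in (2) follows.

We first claim that every vertex $u$ of a piece $X$ satisfies

$$\lambda(u,s)=d^+(X),\qquad \lambda(s,u)=d^-(X).\tag{6}$$

For tubes this holds by step 2. If $u$ is a port, every arc leaving $u$ ends at a hub, except possibly one arc to the adjacent port. That port has out-degree at least 1, so this arc can be continued to a hub. We obtain $d^+(u)\le n+1$ arc-disjoint paths from $u$ to the hubs, and we extend those ending at $t$ by distinct arcs from $t$ to $s$. This proves the first equality. The second follows in the same way, tracing arcs backwards.

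Now let $\{u,v\}$ have level $i$, with $u\in C_i$. We apply (6), and (1) with $w=s$.

- If $v=s$, or if $u,v\in T_i$, then $\mu(u,v)=2i+1$ by (6) or by step 2.
- If $v=t$, or if $v\in C_j$ with $j>i$, then $\lambda(s,v)$ and $\lambda(v,s)$ are both at least $i+1$. Hence $\mu(u,v)\ge\mu(u,s)=2i+1$.
- If $u$ and $v$ lie in different pieces of $C_i$, then $\lambda$ is at least $i$ in both directions. If their signs differ, it is at least $i+1$ from the positive one to the negative one.

So equality holds in (3). This proves (2) and Theorem 1. ∎

## 3. Proof of Corollary 2

Apart from parallel edges, $G$ consists of copies of $K_4$ sharing the edge $st$, together with paths attached at $s$. So $G$ is planar and has treewidth at most 3. Subdivide every edge of $G$ once. The resulting graph $G'$ keeps both properties and is simple and bipartite.

Let $M$ be the number of pairs of vertices of $G'$ that contain a new vertex. We claim that $\operatorname{opt}(G')=\operatorname{opt}(G)+2M$.

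In any orientation of $G'$, each of these $M$ pairs contributes at most 2. A directed path between old vertices uses only subdivided edges whose two halves are directed consistently. These edges define a partial orientation of $G$, so the pairs of old vertices contribute at most $\operatorname{opt}(G)$.

Conversely, the optimal orientation built in Section 2 is strongly connected, by (6) and step 1. So is its subdivision, which therefore attains both bounds. This also shows that $G'$ is 2-edge-connected. The claim and (2) prove the corollary. ∎

## 4. Proof of Theorem 3

Minimum vertex cover in simple cubic graphs is APX-complete, by a theorem of Alimonti and Kann [1]. Let $H$ be such a graph on $n$ vertices, and let $\tau$ be the minimum size of a vertex cover. Since $H$ has $3n/2$ edges, $\tau\ge n/2$.

Fix an integer $c\ge6$ and put $L=cn$. Build a new graph $G$ from the following parts.

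- A root $r$, with two tubes $A$ and $B$ at $r$, both of length $L$, of widths 3 and 10 respectively.
- For each edge $e$ of $H$, an *edge-vertex*, also called $e$, joined to $r$ by 7 parallel edges.
- For each vertex $x$ of $H$, with incident edges $e,f,g$, a *claw* $Z_x=\{z,z_{ef},z_{eg},z_{fg}\}$. Its *centre* $z$ is joined to the other three vertices. Each of those is also joined to the two edge-vertices in its subscript.

Claw vertices have degree 3 and edge-vertices have degree 11. There are at most $6n$ vertices outside the tubes, so the pairs of such vertices contribute at most $11\binom{6n}{2}\le200n^2$ in any orientation.

Give every other pair a *target*. The target is 10 if one vertex is in $B$ and the other is in $B\cup\{r\}\cup E(H)$, and it is 3 otherwise. No pair can exceed its target. Let $R$ be the sum of the targets. Since $|V(G)|\le3L$, we have $R\le45L^2$.

**Lemma 4.** *From any orientation $D$ of $G$ one can compute in polynomial time a vertex cover $U$ of $H$ with $\operatorname{tac}(D)\le R-L|U|+200n^2$.*

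*Proof.* After reversing all arcs if necessary, $d^-(A)\le1$. Let $U_0$ be the set of all $x$ such that $Z_x$ has a vertex of in-degree at most 1. Such a vertex $v$ has $\mu(p,v)\le2$ for every $p\in A$. So each $x\in U_0$ gives $L$ pairs that miss their target.

If $x\notin U_0$, the four vertices of $Z_x$ have out-degree at most 1. Three arcs lie inside $Z_x$, so $d^+(Z_x)\le1$.

Let $e=xy$ be an edge with $x,y\notin U_0$, and let $q\in B$. Take maximum families of arc-disjoint paths from $e$ to $q$ and from $q$ to $e$. Each path uses exactly one arc at $e$, and these arcs are distinct.

Suppose both arcs between $e$ and $Z_x$ are used. The two paths using them both contain the only arc leaving $Z_x$, so they belong to different families. The path ending at $e$ shows that this arc has head $e$. But then the path starting at $e$ cannot contain it, a contradiction.

The same applies to $Z_y$, so $\mu(e,q)\le7+1+1=9$. Thus each edge not covered by $U_0$ gives $L$ further pairs that miss their target. Obtain $U$ from $U_0$ by adding one end of each such edge. ∎

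**Lemma 5.** $\operatorname{opt}(G)\ge R-L\tau$.

*Proof.* Let $U$ be a minimum vertex cover. We write arcs and directed paths as sequences of vertices. At each claw $Z_x$, create the path $e\,z_{ef}\,z\,z_{fg}\,g$ and the arcs $f z_{ef}$, $f z_{fg}$ and $e z_{eg}$. Orient the remaining two edges as $z\,z_{eg}\,g$ if $x\in U$, and as $g\,z_{eg}\,z$ otherwise.

*Edge-vertices.* Each of $e,f,g$ is an end of one directed path through $Z_x$, and of two arc-disjoint ones if $x\in U$:

| End | First path | Second path, if $x\in U$ |
|---|---|---|
| $e$ | $e\,z_{ef}\,z\,z_{fg}\,g$ | $e\,z_{eg}\,g$ |
| $f$ | $f\,z_{fg}\,g$ | $f\,z_{ef}\,z\,z_{eg}\,g$ |
| $g$ | $f\,z_{fg}\,g$ | $e\,z_{eg}\,g$ |

Since $U$ is a cover, for each edge-vertex $v$ we can choose three such paths, two through one of its claws and one through the other. Since $H$ is simple, at most two of them have the same other end. If $a$ of the three paths start at $v$, direct $5-a$ of the edges $vr$ towards $r$ and the other $2+a$ away from $r$.

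Every edge-vertex now has at least two arcs to $r$ and at least two arcs from $r$. So the three paths chosen for $v$ extend, at their other ends, to arc-disjoint paths between $v$ and $r$. Hence $\lambda(v,r)\ge5$ and $\lambda(r,v)\ge5$.

*Claw vertices.* Every vertex of $Z_x$ reaches $g$, and hence $r$. Every vertex of $Z_x$, except the centre when $x\in U$, is reached by two arc-disjoint paths from edge-vertices:

- $z_{ef}$ by $e\,z_{ef}$ and $f\,z_{ef}$;
- $z_{fg}$ by $f\,z_{fg}$ and $e\,z_{ef}\,z\,z_{fg}$;
- $z_{eg}$ by $e\,z_{eg}$, and by $f\,z_{ef}\,z\,z_{eg}$ if $x\in U$ or $g\,z_{eg}$ if $x\notin U$;
- $z$, if $x\notin U$, by $f\,z_{ef}\,z$ and $e\,z_{eg}\,z$.

So each of these vertices $v$ has $\lambda(r,v)=2$ and $\lambda(v,r)=1$. If $x\in U$, the paths $e\,z_{ef}\,z$, $z\,z_{eg}\,g$ and $z\,z_{fg}\,g$ show that the centre has $\lambda(r,z)=1$ and $\lambda(z,r)=2$.

Finally, give $A$ type $(2,1)$ and $B$ type $(5,5)$. By (1) with $w=r$, every pair meets its target, except the $L\tau$ pairs formed by a vertex of $A$ and the centre of a claw $Z_x$ with $x\in U$. Each of these misses its target by 1. ∎

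Now let $D$ be an orientation with $\operatorname{tac}(D)\ge(1-c^{-2})\operatorname{opt}(G)$. Lemma 5 and the bound $R\le45c^2n^2$ give

$$\operatorname{tac}(D)\ge R-L\tau-45n^2.$$

Lemma 4 then yields a vertex cover $U$ with

$$|U|\le\tau+\frac{245n^2}{L}\le\left(1+\frac{490}{c}\right)\tau.$$

For $0<\varepsilon\le1$, the choice $c=\lceil490/\varepsilon\rceil$ gives $|U|\le(1+\varepsilon)\tau$. This is a PTAS reduction, and Theorem 3 follows. ∎
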